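# A short existence proof for flows in ℝ³ with pressure- and shear-dependent viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Majdoub and Málek proved that the Cauchy problem for an incompressible fluid with pressure- and shear-dependent viscosity has a global weak solution when the power-law index satisfies $9/5<r<2$. We give a short proof, which works for $6/5<r<2$. All a priori bounds come from the energy identity. Higher differentiability and truncated test functions are replaced by a parabolic div–curl lemma, which we deduce in one page from the classical $L^s$ estimate for the heat equation.

## 1. Introduction

Let $Q=(0,T)\times\mathbb R^3$ and $Dv=\frac12(\nabla v+\nabla v^{\mathsf T})$. We consider

$$\partial_tv+\operatorname{div}(v\otimes v)-\operatorname{div}S(p,Dv)=-\nabla p,\qquad \operatorname{div}v=0,\qquad v(0)=v_0 .$$

The stress is a differentiable map $S:\mathbb R\times\mathbb R^{3\times3}_{\rm sym}\to\mathbb R^{3\times3}_{\rm sym}$ with $S(p,0)=0$. Writing $\mu(D)=(1+|D|^2)^{(r-2)/2}$, we assume that for all $p$ and all symmetric $B,D$,

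$$\partial_DS(p,D)[B]:B\ge C_1\mu(D)|B|^2,\qquad |\partial_DS(p,D)[B]|\le C_2\mu(D)|B|, \tag{A1}$$

$$|\partial_pS(p,D)|\le\gamma_0\,\mu(D)^{1/2}. \tag{A2}$$

These are the hypotheses of [3], with two of its conventions made explicit. The normalization $S(p,0)=0$ is part of [3, (2.5)]. The upper bound in (A1) is written in [3] for the quadratic form, and is used there as a bound on the linear map, for instance in [3, (4.4)]. Both conventions are automatic when $S=\nu(p,|D|^2)D$.

Put $\phi(z)=z^2(1+z^2)^{(r-2)/2}$. For $1<r<2$,

$$\tfrac12\min(z^2,z^r)\le\phi(z)\le\min(z^2,z^r). \tag{1}$$

As in [3], $D^{1,\phi}$ is the closure of $C_c^\infty(\mathbb R^3)$ in the Luxemburg norm $\|\nabla\cdot\|_{L^\phi}$.

**Theorem.** *Let $6/5<r<2$, and let (A1) and (A2) hold with $\gamma_0<C_1/(C_1+C_2)$. Put $m=2$ if $r\ge36/25$, and $m=3$ otherwise. For every divergence-free $v_0\in L^2(\mathbb R^3)^3$ there are a divergence-free field $v$ and a pressure $p=p_1+p_2$ with*

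$$v\in L^\infty(0,T;L^2)\cap L^r(0,T;D^{1,\phi})\cap W^{1,5r/6}(0,T;W^{-m,2}),\qquad v(0)=v_0,$$

$$p_1\in L^q(Q)\quad(1<q\le 5r/6),\qquad p_2\in L^s(Q)\quad(2\le s\le r'),$$

*such that for all $\psi\in L^{5r/(5r-6)}(0,T;W^{m,2})$,*

$$\int_0^T\langle\partial_tv,\psi\rangle-(v\otimes v,\nabla\psi)+(S(p,Dv),D\psi)\,dt=\int_0^T(p,\operatorname{div}\psi)\,dt. \tag{2}$$

Since $36/25<9/5$, this contains the main result of Bulíček, Majdoub and Málek [3, Theorem 2.2], which treats $9/5<r<2$.

### Previous results

The difficulty is to identify the weak limit of the stresses when the velocity is not an admissible test function. Three methods have been used for this model.

- **Higher differentiability, $9/5<r<2$.** Málek, Nečas and Rajagopal [10] treated the periodic problem. The paper [3] treats $\mathbb R^3$, building also on Pokorný [12]. It tests a fourth-order regularization with $-\Delta v$ and extracts fractional regularity of $\nabla v$ by repeated interpolation. It then proves compactness of the pressure separately.
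- **$L^\infty$ truncation, $8/5<r<2$.** Bulíček, Málek and Rajagopal [4] treated bounded domains with Navier slip.
- **Parabolic Lipschitz truncation, $6/5<r\le2$.** Bulíček and Žabenský [5] obtained the widest known range, again in bounded domains with Navier slip. For pressure-independent stresses, the range $r>6/5$ is due to Diening, Růžička and Wolf [7]; see also [1].

### What is new

Our proof uses none of these methods. It needs no second derivatives, no truncated test functions, no Korn or Sobolev theorem in Orlicz spaces, and no pointwise convergence of gradients. It rests on two observations.

1. The part of (A1) and (A2) needed for compactness is a single pointwise inequality (Lemma 1). It yields the approximate solutions, and it identifies the limits of stress and pressure at the same time.
2. The information usually obtained from parabolic Lipschitz truncation follows from comparing the forward and backward heat equations with small diffusivity (Lemma 3).

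To my knowledge, the proof of Lemma 3 is new, and so is the range $6/5<r\le9/5$ for this model in $\mathbb R^3$.

Several ingredients are borrowed. The two estimates combined in Lemma 1, the splitting $p=p_1+p_2$, and the comparison stress in Step 4 come from [10, 4, 3]. Cutting off the convective term is a device used in [14, 7]. Lemma 3 starts with the biting lemma [2], as does the elliptic div–curl lemma of Conti, Dolzmann and Müller [6], who then use Lipschitz truncation. Fourier multipliers were combined with cut-off sequences by Fonseca and Müller [8], and anisotropic multipliers are used for compensated compactness in [11].

### Tools and notation

Besides basic real analysis and Sobolev spaces, we use three textbook facts.

**(T1) Multipliers** [13, Ch. IV, §§3 and 6]. For $1<s<\infty$, the symbols $\xi_j\xi_k/|\xi|^2$ and $\xi_j\xi_k/(i\tau+|\xi|^2)$ define bounded operators on $L^s(\mathbb R^3)$ and $L^s(\mathbb R\times\mathbb R^3)$, respectively.

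**(T2) Monotone equations** [15, Theorem 30.A, applied to $e^{-\lambda t}u$]. Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:V\to V^*$ be Lipschitz, and suppose that for some $c,\lambda>0$,
$$\langle\mathcal Au-\mathcal A\tilde u,u-\tilde u\rangle\ge c\|u-\tilde u\|_V^2-\lambda\|u-\tilde u\|_H^2 .$$
Then $u'+\mathcal Au=0$, $u(0)=u_0\in H$, has a solution in $L^2(0,T;V)\cap W^{1,2}(0,T;V^*)$, and $\frac{d}{dt}\|u\|_H^2=2\langle u',u\rangle$.

**(T3) Aubin–Lions lemma** [9, Ch. 1, Théorème 5.1]. Let $\Omega$ be a ball. A sequence bounded in $L^r(0,T;W^{1,r}(\Omega))$, with time derivatives bounded in $L^{5r/6}(0,T;W^{-m,2}(\Omega))$, is precompact in $L^r((0,T)\times\Omega)$.

We write $Q_k=(0,T)\times\{|x|<k\}$. Matrices carry the Frobenius norm, $(\nabla w)_{ij}=\partial_jw_i$, and the divergence acts on rows.

## 2. Two elementary inequalities

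Put $\theta=\gamma_0(C_1+C_2)/C_1<1$ and $\kappa=2C_2(C_1+C_2)/C_1$.

**Lemma 1.** *Let $\delta p=p-\tilde p$, $\delta D=D-\tilde D$ and $\delta S=S(p,D)-S(\tilde p,\tilde D)$. Then*

$$|\delta S|^2\le\theta^2|\delta p|^2+\kappa\,\delta S:\delta D. \tag{3}$$

*Moreover,*

$$S(p,D):D\ge C_1\phi(|D|),\qquad |S(p,D)|^s\le C\phi(|D|)\quad(2\le s\le r'). \tag{4}$$

*Proof.* Let $\bar\mu\le1$ be the mean of $\mu$ on the segment from $\tilde D$ to $D$. Put $a=\bar\mu^{1/2}|\delta D|$ and $b=\gamma_0|\delta p|/C_1$. Integrate the derivative of $S$ along the segment from $(\tilde p,\tilde D)$ to $(p,D)$. The mean of $\mu^{1/2}$ is at most $\bar\mu^{1/2}$, so (A1) and (A2) give
$$\delta S:\delta D\ge C_1(a^2-ab)\ge\tfrac{C_1}2(a^2-b^2),\qquad|\delta S|\le C_2a+C_1b .$$
By the Cauchy–Schwarz inequality,
$$|\delta S|^2\le(C_1+C_2)(C_2a^2+C_1b^2)=(C_1+C_2)^2b^2+C_2(C_1+C_2)(a^2-b^2),$$
and (3) follows.

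For (4), write $S(p,D)=\int_0^1\partial_DS(p,zD)[D]\,dz$ and use $\mu(D)\le\mu(zD)\le\min(1,|zD|^{r-2})$. This gives the first inequality, and also $|S(p,D)|\le C\min(|D|,|D|^{r-1})$. Now apply (1). ∎

Let $\Pi=\Delta^{-1}\operatorname{div}\operatorname{div}$, that is, $\widehat{\Pi Z}=|\xi|^{-2}(\xi\otimes\xi):\hat Z$. By (T1), $\Pi$ has a finite norm $K_s$ on $L^s(\mathbb R^3)$ for $1<s<\infty$. By Plancherel's theorem, $K_2=1$. The next lemma deals with spatial infinity.

**Lemma 2.** *For a bounded sequence $(Z^n)$ in $L^s(Q)$, $1<s<\infty$, put*
$$[Z^n]_s=\sup_k\limsup_{n\to\infty}\|Z^n\|_{L^s(Q_k)} .$$
*Then $[\Pi Z^n]_s\le K_s[Z^n]_s$.*

*Proof.* Away from the origin, the kernel of $\Pi$ is bounded by $C|x|^{-3}$. If $l\ge2k$ and $|x|<k$, Hölder's inequality therefore gives $|\Pi(1_{\{|y|\ge l\}}Z^n)(t,x)|\le Cl^{-3/s}\|Z^n(t)\|_s$. Hence
$$\|\Pi Z^n\|_{L^s(Q_k)}\le K_s\|Z^n\|_{L^s(Q_l)}+C(k/l)^{3/s}\|Z^n\|_{L^s(Q)} .$$
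Let $n\to\infty$ and then $l\to\infty$. ∎

## 3. A parabolic div–curl lemma

In this section, norms and the pairing $\langle A,B\rangle=\int A:B$ are taken over $\mathbb R\times\mathbb R^3$ unless a set is indicated.

**Lemma 3.** *Let $1<q<r<2$, and let $U\subset\mathbb R\times\mathbb R^3$ be bounded and open. Suppose that integrable vector fields $w^n,f^n$ and matrix fields $G^n,F^n$ vanish outside $U$ and satisfy*

$$\partial_tw^n=\operatorname{div}(G^n+F^n)+f^n\quad\text{in }\mathcal D'(\mathbb R\times\mathbb R^3). \tag{5}$$

*Assume that $\nabla w^n$ is bounded in $L^r$, $G^n$ is bounded in $L^{r'}$, $F^n\to0$ in $L^q$, and $f^n\rightharpoonup0$ in $L^q$. Then, along a subsequence, there are sets $E_n\subset U$ with $|E_n|\to0$ and*
$$\limsup_{n\to\infty}\int_{U\setminus E_n}G^n:\nabla w^n\le0 .$$

We cannot test (5) with $w^n$, because $F^n:\nabla w^n$ need not be integrable. Instead we set $\nabla w^n$ and $G^n$ to zero where they are large, without trying to preserve the gradient structure.

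*Proof.* **(a) Removing concentrations.** The functions $h_n=|\nabla w^n|^r+|G^n|^{r'}$ are bounded in $L^1$. Pass to a subsequence such that $L_k=\lim_n\int_{\{h_n\le k\}}h_n$ exists for every integer $k\ge1$. Then $L_k\uparrow L<\infty$. Choose $k_n\to\infty$ so slowly that $\int_{\{h_n\le k_n\}}h_n\to L$. Then
$$\omega_k:=\lim_n\int_{\{k<h_n\le k_n\}}h_n=L-L_k\longrightarrow0\qquad(k\to\infty).$$
Put
$$E_n=\{h_n>k_n\},\qquad A^n=1_{U\setminus E_n}\nabla w^n,\qquad B^n=1_{U\setminus E_n}G^n .$$
We have $|E_n|\le C/k_n\to0$. By Hölder's inequality, $A^n-\nabla w^n\to0$ and $B^n-G^n\to0$ in $L^q$.

Splitting integrals into $\{h_n\le k\}$ and $\{k<h_n\le k_n\}$ gives, for all $k$ and every sequence $Z^n$ bounded in $L^r$ or $L^{r'}$ respectively,

$$\limsup_n|\langle Z^n,B^n\rangle|\le k\limsup_n\|Z^n\|_{L^1(U)}+\omega_k^{1/r'}\sup_n\|Z^n\|_r, \tag{6}$$

$$\limsup_n|\langle A^n,Z^n\rangle|\le k\limsup_n\|Z^n\|_{L^1(U)}+\omega_k^{1/r}\sup_n\|Z^n\|_{r'}. \tag{7}$$

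**(b) The heat operators.** Let $\Gamma$ be the heat kernel, extended by zero to $t\le0$. For real $\varepsilon\ne0$ of either sign, $\Gamma_\varepsilon(t,x)=\operatorname{sgn}(\varepsilon)\,\Gamma(\varepsilon t,x)$ is a fundamental solution of $\partial_t-\varepsilon\Delta$. The operator
$$N_\varepsilon Z=\varepsilon\nabla\operatorname{div}(\Gamma_\varepsilon*Z)$$
acts on each row of $Z$ as the Fourier multiplier $M(\tau/\varepsilon,\xi)$, where
$$M(\tau,\xi)=-\frac{\xi\otimes\xi}{i\tau+|\xi|^2}.$$
By (T1) and a rescaling of time, $N_\varepsilon$ is bounded on each $L^s$, $1<s<\infty$, **uniformly in $\varepsilon$**. Since $M(\tau,\xi)^*=M(-\tau,\xi)$ and $M+M^*\le0$, on $L^2$ we have

$$N_\varepsilon^*=N_{-\varepsilon},\qquad\langle N_\varepsilon Z,Z\rangle\le0 . \tag{8}$$

Subtract $\varepsilon\Delta w^n$ from both sides of (5). All terms have compact support, so we may convolve with $\Gamma_\varepsilon$ and take the gradient:
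$$\nabla w^n+N_\varepsilon\nabla w^n-\varepsilon^{-1}N_\varepsilon G^n=\varepsilon^{-1}N_\varepsilon F^n+\nabla(\Gamma_\varepsilon*f^n).$$
For fixed $\varepsilon$, the right side tends to zero in $L^q(U)$. This is clear for the first term. For the second, $\|\nabla\Gamma_\varepsilon(t)\|_{L^1(\mathbb R^3)}\le C|\varepsilon t|^{-1/2}$, so $\nabla\Gamma_\varepsilon$ is locally integrable. Convolution with such a kernel is compact on $L^q(U)$, as one sees by approximating the kernel in $L^1(U-U)$ by smooth functions. Together with (a), this shows that for every fixed $\varepsilon\ne0$,

$$R^n_\varepsilon:=A^n+N_\varepsilon A^n-\varepsilon^{-1}N_\varepsilon B^n\longrightarrow0\quad\text{in }L^q(U). \tag{9}$$

**(c) Using both signs of $\varepsilon$.** Fix $\varepsilon>0$. Each $A^n$ and $B^n$ is a bounded function with bounded support, so it lies in $L^2$. By (8),
$$\langle A^n,B^n\rangle=\langle R^n_\varepsilon,B^n\rangle+\varepsilon^{-1}\langle N_\varepsilon B^n,B^n\rangle-\langle A^n,N_{-\varepsilon}B^n\rangle .$$
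The sequence $R^n_\varepsilon$ is bounded in $L^r$, so the first term tends to zero by (9) and (6), on letting $k\to\infty$. The second term is nonpositive by (8).

For the third term, the definition of $R^n_{-\varepsilon}$ reads
$$N_{-\varepsilon}B^n=\varepsilon\,(R^n_{-\varepsilon}-A^n-N_{-\varepsilon}A^n).$$
By (9), $\limsup_n\|N_{-\varepsilon}B^n\|_{L^1(U)}\le C\varepsilon$. Also $\|N_{-\varepsilon}B^n\|_{r'}\le C$. Both constants are independent of $\varepsilon$. Thus (7) gives
$$\limsup_n\langle A^n,B^n\rangle\le Ck\varepsilon+C\omega_k^{1/r}.$$
Let $\varepsilon\to0$ and then $k\to\infty$. ∎

## 4. Proof of the theorem

### Step 1. Approximate solutions

Let $H$ and $V$ be the spaces of divergence-free fields in $L^2(\mathbb R^3)^3$ and $W^{1,2}(\mathbb R^3)^3$. For $n\ge1$, the map
$$\Phi_n(u)=\frac{u\otimes u}{1+|u|/n}$$
is $3n$-Lipschitz on $\mathbb R^3$. For $u\in V$, the map $p\mapsto\Pi\big(S(p,Du)-\Phi_n(u)\big)$ is a contraction of $L^2(\mathbb R^3)$, because $K_2=1$ and $|\partial_pS|\le\gamma_0<1$. Let $p[u]$ be its fixed point and put $S[u]=S(p[u],Du)$. Define $\mathcal A:V\to V^*$ by
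$$\langle\mathcal Au,\psi\rangle=\big(S[u]-\Phi_n(u)+\tfrac1n\nabla u,\nabla\psi\big).$$

Take two elements of $V$, and let $\delta$ denote the corresponding differences. The fixed point equation gives $\|\delta p\|_2\le\|\delta S\|_2+3n\|\delta u\|_2$. Insert this into the integral of (3), and use $\theta^2(x+y)^2\le\theta x^2+y^2/(1-\theta)$:
$$(1-\theta)\|\delta S\|_2^2\le C_n\|\delta u\|_2^2+\kappa\,(\delta S,\nabla\delta u).$$
Hence $S[\cdot]$ and $p[\cdot]$ are Lipschitz from $V$ to $L^2$, and $(\delta S,\nabla\delta u)\ge-C_n\|\delta u\|_2^2$. It follows that $\mathcal A$ is Lipschitz and, by Young's inequality,
$$\langle\delta\mathcal A,\delta u\rangle\ge\tfrac1{2n}\|\nabla\delta u\|_2^2-C_n\|\delta u\|_2^2 .$$

By (T2), there is a solution $v^n$ of $\partial_tv^n+\mathcal Av^n=0$ with $v^n(0)=v_0$. Put
$$S^n=S[v^n],\qquad p_1^n=-\Pi\Phi_n(v^n),\qquad p_2^n=\Pi S^n .$$
Then $S^n=S(p_1^n+p_2^n,Dv^n)$, and

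$$\partial_tv^n=\operatorname{div}\big(S^n-p_2^nI+\tfrac1n\nabla v^n\big)-\operatorname{div}\big(\Phi_n(v^n)+p_1^nI\big)\quad\text{in }\mathcal D'(Q). \tag{10}$$

Indeed, tested with fields in $V$, this is the equation for $v^n$. Tested with gradient fields $\psi\in W^{1,2}$, both sides vanish, since $\operatorname{div}v^n=0$ and $(Z,\nabla\psi)=(\Pi Z,\operatorname{div}\psi)$ for $Z\in L^2$. Every test field is a sum of fields of these two kinds.

### Step 2. Uniform bounds

Let $g(z)=\int_0^z y(1+y/n)^{-1}dy$. For $u\in V$ we have $g(|u|)\in W^{1,2}$, so $(\Phi_n(u),\nabla u)=\int u\cdot\nabla g(|u|)=0$. The energy identity in (T2) and (4) now give

$$\|v^n(t)\|_2\le\|v_0\|_2,\qquad\int_Q\Big(\phi(|Dv^n|)+|S^n|^2+|S^n|^{r'}+\tfrac1n|\nabla v^n|^2\Big)\le C. \tag{11}$$

Since $\operatorname{div}v^n=0$, we have $\nabla v^n=2\nabla\Delta^{-1}\operatorname{div}Dv^n$. Split $Dv^n$ into its parts on $\{|Dv^n|\le1\}$ and $\{|Dv^n|>1\}$. By (1), (11) and (T1),

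$$\nabla v^n=X^n+Y^n,\qquad\|X^n\|_{L^2(Q)}+\|Y^n\|_{L^r(Q)}\le C. \tag{12}$$

Fix a time $t$ and a unit cube $K$, and put $a=\|v^n(t)\|_{L^2(K)}\le\|v_0\|_2$. Since $r>6/5$, we have $a^{2r/3}\le Ca^{2-r}$. The inequalities of Hölder, Sobolev and Young give
$$\begin{aligned}\int_K|v^n|^{5r/3}&\le a^{2r/3}\|v^n\|^r_{L^{3r/(3-r)}(K)}\le Ca^{2-r}\int_K\big(a^r+|X^n|^r+|Y^n|^r\big)\\&\le C\int_K\big(|v^n|^2+|X^n|^2+|Y^n|^r\big).\end{aligned}$$
Sum over a tiling of $\mathbb R^3$ by unit cubes and integrate in time. This shows that $v^n$ is bounded in $L^2(Q)\cap L^{5r/3}(Q)$. Consequently:

- $\Phi_n(v^n)$ and $p_1^n$ are bounded in $L^q(Q)$ for $1<q\le5r/6$;
- $S^n$ and $p_2^n$ are bounded in $L^s(Q)$ for $2\le s\le r'$, by (11).

The two fluxes in (10) are therefore bounded in $L^2(Q)$ and $L^{5r/6}(Q)$, respectively. The exponent conjugate to $5r/6$ is $\beta=5r/(5r-6)>2$, and $\beta\le6$ exactly when $r\ge36/25$. Our choice of $m$ thus gives $W^{m,2}\subset W^{1,2}\cap W^{1,\beta}$. Hence

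$$v^n\ \text{ is bounded in }\ W^{1,5r/6}(0,T;W^{-m,2}). \tag{13}$$

### Step 3. Passing to the limit

By (11)–(13), (T3) and a diagonal argument, a subsequence satisfies:

- $v^n\to v$ almost everywhere, weakly-$*$ in $L^\infty(0,T;L^2)$, and weakly in the space in (13);
- $X^n\rightharpoonup X$ in $L^2(Q)$ and $Y^n\rightharpoonup Y$ in $L^r(Q)$, so that $\nabla v^n\rightharpoonup\nabla v=X+Y$ in every $L^r(Q_k)$;
- $S^n\rightharpoonup\bar S$ and $p_2^n\rightharpoonup p_2:=\Pi\bar S$ in $L^2(Q)$ and in $L^{r'}(Q)$.

In particular, $\operatorname{div}v=0$ and $v(0)=v_0$.

To see that $v\in L^r(0,T;D^{1,\phi})$, mollify $v$ in space at scale $1/j$ and multiply by $\chi(x/j)$, where $\chi\in C_c^\infty(\mathbb R^3)$ equals $1$ near the origin. The gradient of the result is a sum of three terms. They converge to $X$ in $L^2(Q)$, to $Y$ in $L^r(Q)$, and to $0$ in $L^2(Q)$. By (1), $\|\cdot\|_{L^\phi}\le\min(\|\cdot\|_2,\|\cdot\|_r)$. So these gradients converge to $\nabla v$ in $L^r(0,T;L^\phi)$, as required.

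From now on fix $q\in(1,5r/6)$. By Vitali's theorem, $v^n\to v$ in $L^2(Q_k)$ and $\Phi_n(v^n)\to v\otimes v$ in $L^q(Q_k)$ for every $k$. Lemma 2 then gives
$$p_1^n\to p_1:=-\Pi(v\otimes v)\quad\text{in every }L^q(Q_k).$$
We may assume that this convergence also holds almost everywhere. By (11), $\frac1n\nabla v^n\to0$ in $L^2(Q)$. So (10) yields

$$\partial_tv=\operatorname{div}(\bar S-p_2I)-\operatorname{div}(v\otimes v+p_1I). \tag{14}$$

The functions $v,p_1,p_2$ lie in the spaces stated in the theorem. By density and the embedding used for (13), equation (14) can be tested with any $\psi\in L^\beta(0,T;W^{m,2})$. Put $p=p_1+p_2$. To obtain (2), it remains to prove that $\bar S=S(p,Dv)$.

### Step 4. Identifying the stress

Since $r'>2$, we may assume that
$$|S^n-\bar S|^2\rightharpoonup\sigma,\qquad|p_2^n-p_2|^2\rightharpoonup\rho\qquad\text{in }L^{r'/2}(Q).$$
Both limits are nonnegative. Since $p_2^n-p_2=\Pi(S^n-\bar S)$, Lemma 2 with $K_2=1$ gives

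$$\int_Q\rho=[p_2^n-p_2]_2^2\le[S^n-\bar S]_2^2=\int_Q\sigma<\infty. \tag{15}$$

Put $u^n=v^n-v$. Subtracting (14) from (10) gives $\partial_tu^n=\operatorname{div}(P^n+Z^n)$, where
$$\begin{aligned}P^n&=S^n-\bar S-(p_2^n-p_2)I\rightharpoonup0&&\text{in }L^{r'}(Q),\\ Z^n&=\tfrac1n\nabla v^n-\big(\Phi_n(v^n)-v\otimes v\big)-(p_1^n-p_1)I\to0&&\text{in every }L^q(Q_k).\end{aligned}$$
Fix $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$. Lemma 3 applies to
$$w^n=\eta u^n,\qquad G^n=\eta P^n,\qquad F^n=\eta Z^n,\qquad f^n=u^n\partial_t\eta-(P^n+Z^n)\nabla\eta .$$
Take the subsequence and the sets $E_n$ that it provides. They may depend on $\eta$, but $\sigma$ and $\rho$ do not.

We compare $S^n$ with $\tilde S^n=S(p_1^n+p_2,Dv)$. By (4) and dominated convergence, $\tilde S^n\to S(p,Dv)$ in every $L^{r'}(Q_k)$. Since $\operatorname{div}u^n=0$,
$$\eta^2(S^n-\tilde S^n):Du^n=G^n:\nabla w^n-G^n:(u^n\otimes\nabla\eta)+\eta^2(\bar S-\tilde S^n):Du^n .$$
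Integrate over $Q\setminus E_n$. The second term on the right tends to zero because $u^n\to0$ in $L^2(Q_k)$. The third tends to zero because $1_{Q\setminus E_n}\eta^2(\bar S-\tilde S^n)$ converges strongly in $L^{r'}$, while $Du^n\rightharpoonup0$ in $L^r(Q_k)$. So Lemma 3 gives

$$\limsup_n\int_{Q\setminus E_n}\eta^2(S^n-\tilde S^n):Du^n\le0. \tag{16}$$

On the other hand, (3) says that

$$|S^n-\tilde S^n|^2\le\theta^2|p_2^n-p_2|^2+\kappa\,(S^n-\tilde S^n):Du^n. \tag{17}$$

Write $S^n-\tilde S^n=(S^n-\bar S)+(\bar S-\tilde S^n)$ and expand the square. This shows that the left side of (17) converges weakly in every $L^{r'/2}(Q_k)$ to $\sigma+|\bar S-S(p,Dv)|^2$. Because $r'/2>1$ and $|E_n|\to0$, the functions $1_{Q\setminus E_n}\eta^2$ converge to $\eta^2$ strongly in the dual space.

Multiply (17) by these functions, integrate, and let $n\to\infty$. By (16) and (15),
$$\int_Q\eta^2\big(\sigma+|\bar S-S(p,Dv)|^2\big)\le\theta^2\int_Q\rho\le\theta^2\int_Q\sigma .$$
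Letting $\eta\uparrow1$ gives
$$(1-\theta^2)\int_Q\sigma+\int_Q|\bar S-S(p,Dv)|^2\le0 .$$
Since $\theta<1$, we conclude that $\bar S=S(p,Dv)$. This proves the theorem. ∎
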